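\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Span}{Span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title{A sharp Lindemann--Weierstrass theorem for $E$-functions}
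\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delaygue proved that transcendental values of $E$-functions at an algebraic point are linearly independent when the associated $G$-series have no singularity in common. We prove that such values are algebraically independent as soon as the inverses of the singularities, one taken from each $G$-series, are always linearly independent over $\Q$. No weaker condition on the sets of singularities suffices. Both statements are special cases of a lower bound for the number of linearly independent monomials in the values, which is sharp for every configuration of singularities. We also determine the least possible transcendence degree over the field generated by the exponentials of algebraic numbers, and we show that finitely many values of $E$-functions always satisfy exactly the same algebraic relations as suitable sums of exponentials. These results apply to entire hypergeometric functions with arbitrary rational parameters.
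\end{abstract}

\maketitle

\section{Introduction}

The algebraic relations between exponentials of algebraic numbers have been known since the work of Lindemann (1882) and Weierstrass (1885). Their theorem can be stated in a linear form and in an algebraic form.

\begin{thmx}[Lindemann--Weierstrass]\label{thm: LWlin}
The numbers $e^{\beta}$, $\beta\in\Qbar$, are linearly independent over $\Qbar$.
\end{thmx}

\begin{thmx}[Lindemann--Weierstrass]\label{thm: LWalg}
The exponentials of $\Q$-linearly independent algebraic numbers are algebraically independent.
\end{thmx}

In 1929, Siegel \cite{Siegel} obtained a result of the same kind for the Bessel function $J_0(z)=\sum_{k\geq0}(-z^2/4)^k/k!^2$.

\begin{thmx}[Siegel]\label{thm: Siegel}
The values of $J_0$ at non-zero algebraic numbers with pairwise distinct squares are algebraically independent.
\end{thmx}

His method was designed for the following class of functions, which we take in the strict sense.

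\begin{defn}
A series $f(z)=\sum_{k\geq0}a_kz^k/k!$ with $a_k\in\Qbar$ is an \emph{$E$-function} if it is annihilated by a non-zero operator in $\Qbar[z,d/dz]$ and if, for some $C>0$ and all $k$, the moduli of the Galois conjugates of $a_k$ and the least common denominator of $a_0,\dots,a_k$ are at most $C^{k+1}$.
\end{defn}

These functions are entire, and they form a $\Qbar[z]$-algebra closed under differentiation. After the work of Shidlovskii \cite{Shidlovskii} and Andr\'e \cite{AndreI}, Beukers proved that the relations between their values come from relations between functions. We shall use two statements from his article \cite[Proposition 4.1 and Corollary 1.4]{Beukers}.

\begin{thmx}[Beukers]\label{thm: Beukers}
Let $\alpha$ be a non-zero algebraic number.
\begin{enumerate}
\item[(i)] If an $E$-function $f$ vanishes at $\alpha$, then $f(z)/(z-\alpha)$ is an $E$-function.
\item[(ii)] Let $Y$ be a vector of $E$-functions, linearly independent over $\Qbar(z)$, such that $Y'=AY$ for a matrix $A$ over $\Qbar(z)$ with no pole at $\alpha$. Then the coordinates of $Y(\alpha)$ are linearly independent over $\Qbar$.
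\end{enumerate}
\end{thmx}

To apply such results to a few given functions, one usually has to study a whole differential system containing them. Delaygue \cite{Delaygue} found a criterion which avoids this. For an $E$-function $f=\sum a_kz^k/k!$, consider the $G$-series and the Laplace transform
$$
\psi(f)(z)=\sum_{k\geq0}a_kz^k\quad\text{and}\quad f^+(s)=\frac1s\,\psi(f)\Big(\frac1s\Big).
$$
Both satisfy linear differential equations with polynomial coefficients over $\Qbar$. We write $\kS(f)$ for the set of singularities of $\psi(f)$ in $\C^*$, where the singularities of all branches are counted. It is a finite set of algebraic numbers.

\begin{thmx}[Delaygue \cite{Delaygue}]\label{thm: Delaygue}
Suppose that the $E$-functions $f_1,\dots,f_n$ take transcendental values at $\alpha\in\Qbar$, and that $\kS(f_i)\cap\kS(f_j)=\emptyset$ for $i\neq j$. Then $1,f_1(\alpha),\dots,f_n(\alpha)$ are linearly independent over $\Qbar$.
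\end{thmx}

This extends Theorem \ref{thm: LWlin}. For the exponential function, one passes to Theorem \ref{thm: LWalg} by applying the linear statement to monomials. That step fails for other $E$-functions, because distinct monomials such as $J_0$ and $J_0^3$ share singularities.

The classical results on algebraic independence concern specific differential systems (see \cite{Shidlovskii,BBH}). For arbitrary $E$-functions, Fischler and Rivoal \cite{FR19} gave an algorithm which finds the relations between given values. Adamczewski and Faverjon proved that all these relations have a functional origin \cite{AF24}, and that algebraic independence, once known, always comes with a measure \cite{AF26}. These results give no criterion in terms of the sets $\kS(f_i)$. The introduction of \cite{AF26} also reports a method of Adamczewski, Bell and Delaygue for proving the algebraic independence of some of the values attached to a system. We have not seen that work and cannot compare it with ours.
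\medskip

Our main result makes no assumption on the singularities. Call a finite set $\cM\subset\N^n$ a \emph{staircase} if, together with any of its elements $m$, it contains every $m'\in\N^n$ such that $m_i'\leq m_i$ for all $i$.

\begin{thm}\label{thm: main}
Suppose that the $E$-functions $f_1,\dots,f_n$ take transcendental values at $\alpha\in\Qbar$. Then there exist $\rho_1\in\kS(f_1),\dots,\rho_n\in\kS(f_n)$ such that, for every staircase $\cM$,
\begin{equation}\label{eq: main}
\dim\Span_{\Qbar}\big\{f_1(\alpha)^{m_1}\cdots f_n(\alpha)^{m_n}:m\in\cM\big\}\ \geq\ \#\Big\{\frac{m_1}{\rho_1}+\dots+\frac{m_n}{\rho_n}:m\in\cM\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq: trdeg}
\trdeg_{\Q}\Q\big(f_1(\alpha),\dots,f_n(\alpha)\big)\ \geq\ \dim\Span_{\Q}\{1/\rho_1,\dots,1/\rho_n\}.
\end{equation}
\end{thm}

Theorem \ref{thm: Delaygue} is obtained when $\cM$ consists of $0$ and the standard basis vectors. Inequality \eqref{eq: trdeg} gives the extension of Theorem \ref{thm: LWalg} to $E$-functions.

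\begin{cor}\label{cor: indep}
Suppose that the $E$-functions $f_1,\dots,f_n$ take transcendental values at $\alpha\in\Qbar$, and that $1/\rho_1,\dots,1/\rho_n$ are linearly independent over $\Q$ for every choice of $\rho_i\in\kS(f_i)$. Then $f_1(\alpha),\dots,f_n(\alpha)$ are algebraically independent.
\end{cor}

These statements are the best possible in terms of the sets $\kS(f_i)$. When these sets are prescribed, the least value of the left-hand side of \eqref{eq: main} equals the least value of its right-hand side, and the hypothesis on the $\rho_i$'s in Corollary \ref{cor: indep} cannot be weakened (Proposition \ref{prop: sharp}).

The extremal examples are values of the exponential function. Once these are set aside, a condition on \emph{pairs} of functions is enough, as in Theorems \ref{thm: Siegel} and \ref{thm: Delaygue}. By an \emph{exponential sum} we mean a $\Qbar$-linear combination of the numbers $e^\beta$, $\beta\in\Qbar$. Let $\LL$ be the field generated by the exponential sums. Let $\Omega(f)$ be the set of singularities in $\C$ of all branches of $f^+$, so that $\Omega(f)\setminus\{0\}=\{1/\rho:\rho\in\kS(f)\}$, and put
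$$
D(f)=\{\omega-\omega':\omega,\omega'\in\Omega(f),\ \omega\neq\omega'\}.
$$

\begin{thm}\label{thm: relative}
Let $f_1,\dots,f_n$ be $E$-functions and $\alpha\in\Qbar^*$. Suppose that, for each $i$, the number $f_i(\alpha)$ is not a $\Qbar$-linear combination of the $e^{\omega\alpha}$, $\omega\in\Omega(f_i)$. Then there exist $d_1\in D(f_1),\dots,d_n\in D(f_n)$ such that
$$
\trdeg_{\LL}\LL\big(f_1(\alpha),\dots,f_n(\alpha)\big)\ \geq\ \#\{d_1,\dots,d_n\}.
$$
In particular, if the sets $D(f_i)$ are pairwise disjoint, then $f_1(\alpha),\dots,f_n(\alpha)$ are algebraically independent over $\LL$.
\end{thm}

This bound is again sharp for every configuration of singularities, and the extremal examples are now values of $J_0$. Our method also shows that values of $E$-functions cannot be distinguished from exponential sums by their algebraic relations.

\begin{thm}\label{thm: transfer}
Let $f_1,\dots,f_n$ be $E$-functions and $\alpha\in\Qbar^*$. There exist algebraic numbers $\theta_1,\dots,\theta_p$ and exponential sums
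$$
\xi_i\in\Span_{\Qbar}\big\{e^{\omega_1\theta_1+\dots+\omega_p\theta_p}:\omega_1,\dots,\omega_p\in\Omega(f_i)\big\},\qquad 1\leq i\leq n,
$$
such that a polynomial in $\Qbar[X_1,\dots,X_n]$ vanishes at $(f_1(\alpha),\dots,f_n(\alpha))$ if and only if it vanishes at $(\xi_1,\dots,\xi_n)$.
\end{thm}

We give one application here. For integers $s>r\geq0$, $\Ba\in\Q^r$ and $\Bb\in(\Q\setminus\Z_{\leq0})^s$, consider the entire hypergeometric function
\begin{equation}\label{eq: Hyp}
F_{\Ba,\Bb}(x)=\sum_{l\geq0}\frac{(a_1)_l\cdots(a_r)_l}{(b_1)_l\cdots(b_s)_l}\,x^l,
\end{equation}
where $(a)_l=a(a+1)\cdots(a+l-1)$. We call $s-r$ its \emph{index}.

\begin{thm}\label{thm: HypIntro}
Let $F_1,\dots,F_n$ be functions of the form \eqref{eq: Hyp} of index $1$, and let $\alpha_1,\dots,\alpha_n$ be algebraic numbers with pairwise distinct squares. Then those of the numbers $F_1(\alpha_1),\dots,F_n(\alpha_n)$ that are not exponential sums are algebraically independent over $\LL$.
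\end{thm}

Arbitrary indices are treated in Section \ref{sec: applications}.

\section{Algebraic relations between the values of $E$-functions}

In this section we assume the three main theorems and discuss their hypotheses. Nothing proved here is used in Section \ref{sec: proofs}.

\subsection{Algebraic values and exponential values}

A transcendental $E$-function takes algebraic values at only finitely many algebraic points, and these points can be computed \cite{AR18,BRS}. This settles the hypothesis of Theorem \ref{thm: main}.

As for Theorem \ref{thm: relative}, its case $n=1$ is a dichotomy. For $\alpha\in\Qbar^*$, either $f(\alpha)$ is a $\Qbar$-linear combination of the $e^{\omega\alpha}$, $\omega\in\Omega(f)$, or it is transcendental over $\LL$. So the hypothesis of that theorem says exactly that no $f_i(\alpha)$ is an exponential sum, and it can be checked by a test of linear independence.

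\begin{prop}\label{prop: finite}
Let $f$ be an $E$-function which is not a $\Qbar(z)$-linear combination of functions $e^{\beta z}$, $\beta\in\Qbar$. Then $f(\alpha)$ is an exponential sum for only finitely many $\alpha\in\Qbar$. For $f=J_0$, this happens only at $\alpha=0$.
\end{prop}

\begin{proof}
The function $f$ and the $e^{\omega z}$, $\omega\in\Omega(f)$, are linearly independent over $\Qbar(z)$. By adding suitable derivatives of $f$, we obtain a basis of a $\Qbar(z)$-vector space closed under differentiation, hence a solution of a system $Y'=AY$. If $\alpha\in\Qbar^*$ is not a pole of $A$, then Theorem \ref{thm: Beukers}(ii) and the dichotomy show that $f(\alpha)$ is transcendental over $\LL$.

We have $J_0^+(s)=(s^2+1)^{-1/2}$, so $\Omega(J_0)=\{\ii,-\ii\}$. Since Bessel's equation is irreducible, we can take $Y=(J_0,J_0',e^{\ii z},e^{-\ii z})^\top$, and the only pole of $A$ is then $0$.
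\end{proof}

\subsection{Sharpness of the bounds}

\begin{prop}\label{prop: sharp}
Let $\alpha\in\Qbar^*$.
\begin{enumerate}
\item[(i)] Let $S_1,\dots,S_n$ be finite subsets of $\Qbar^*$ and let $\rho_i\in S_i$. There are $E$-functions $f_i$, with $\kS(f_i)=S_i$ and $f_i(\alpha)$ transcendental, for which \eqref{eq: main} and \eqref{eq: trdeg} are equalities for these $\rho_i$'s and every $\cM$.
\item[(ii)] Let $\Omega_1,\dots,\Omega_n$ be finite subsets of $\Qbar$ and let $d_i$ be a difference of two distinct elements of $\Omega_i$. There are $E$-functions $f_i$, with $\Omega(f_i)=\Omega_i$ and $f_i(\alpha)\notin\LL$, such that $\trdeg_\LL\LL(f_1(\alpha),\dots,f_n(\alpha))\leq\#\{d_1,\dots,d_n\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take
$$
f_i(z)=e^{z/\rho_i}+(z-\alpha)\sum_{\rho\in S_i\setminus\{\rho_i\}}e^{z/\rho}.
$$
Then $\psi(f_i)$ is a rational function whose set of poles is $S_i$, and $f_i(\alpha)=e^{\alpha/\rho_i}$. Theorems \ref{thm: LWlin} and \ref{thm: LWalg} give the equalities.

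For (ii), choose $c_i$ such that $c_i\pm d_i/2\in\Omega_i$, and take
$$
f_i(z)=e^{c_iz}J_0(\ii d_iz/2)+(z-\alpha)\sum_{\omega\in\Omega_i\setminus\{c_i\pm d_i/2\}}e^{\omega z}.
$$
The first term has Laplace transform $((s-c_i)^2-d_i^2/4)^{-1/2}$, so $\Omega(f_i)=\Omega_i$. Up to a factor in $\LL^*$, the value $f_i(\alpha)$ is $J_0(\ii d_i\alpha/2)$. This number depends only on $d_i$, and it is transcendental over $\LL$ by Proposition \ref{prop: finite} and the dichotomy.
\end{proof}

Sharpness is meant for prescribed singularities: particular functions can have more independent values than these bounds predict.

Theorem \ref{thm: transfer} also tells which ideals of relations occur. By Theorem \ref{thm: LWalg}, finitely many exponential sums lie in a ring of Laurent polynomials over $\Qbar$, and every such ring is isomorphic to a ring of exponential sums. Hence an affine variety $X\subset\mathbb{A}^n$ over $\Qbar$ is the $\Qbar$-Zariski closure of a point whose coordinates are values of $E$-functions at algebraic points if and only if there is a dominant morphism from a torus to $X$.

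\subsection{Several algebraic points}

For $\alpha\in\Qbar^*$, the $G$-series of $f(\alpha z)$ is $\psi(f)(\alpha z)$, so $\Omega(f(\alpha z))=\alpha\,\Omega(f)$. Applying Corollary \ref{cor: indep} and Theorem \ref{thm: relative} to the functions $f_i(\alpha_iz)$ at the point $1$, we obtain the following.

\begin{cor}\label{cor: points}
Let $f_1,\dots,f_n$ be $E$-functions and $\alpha_1,\dots,\alpha_n\in\Qbar^*$.
\begin{enumerate}
\item[(i)] If the numbers $f_i(\alpha_i)$ are transcendental, and if $\alpha_1/\rho_1,\dots,\alpha_n/\rho_n$ are linearly independent over $\Q$ for every choice of $\rho_i\in\kS(f_i)$, then the $f_i(\alpha_i)$ are algebraically independent.
\item[(ii)] If no $f_i(\alpha_i)$ is an exponential sum, and if the sets $\alpha_iD(f_i)$ are pairwise disjoint, then the $f_i(\alpha_i)$ are algebraically independent over $\LL$.
\end{enumerate}
\end{cor}

Since $\kS(\exp)=\{1\}$, the condition on the points in (i) is that of Theorem \ref{thm: LWalg} when every $f_i$ is $\exp$. Since $D(J_0)=\{2\ii,-2\ii\}$, the condition in (ii) is that of Theorem \ref{thm: Siegel} when every $f_i$ is $J_0$.

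\section{Proofs of Theorems \ref{thm: main}, \ref{thm: relative} and \ref{thm: transfer}}\label{sec: proofs}

We replace each number $f_i(\alpha)$ by the function $g\mapsto(gf_i)(\alpha)$ on a differential Galois group. These functions satisfy the same relations as the numbers. We then restrict them to one-parameter subgroups whose weights are given by the singularities of the $f_i^+$.

The use of Galois groups in this subject goes back to \cite{Kolchin,BBH,Beukers}, and Proposition \ref{prop: key} is close to Andr\'e's description of solution algebras by orbit closures \cite{AndreB}. Our one-parameter subgroups come from Ramis' exponential torus. Lemma \ref{lem: factors} is a form of the stationary phase principle, and Lemma \ref{lem: group} follows arguments of Gabber and Ramis (see \cite{Katz} and \cite[Chapter 11]{PS}). Expansions at infinity also appear in the proof by Fischler and Rivoal \cite{FR26} that the values of $E$-functions do not form a field.

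\subsection{Two lemmas on differential equations}

We need the following facts from \cite[\S3 and \S4]{AndreI}. The second one is the theorem of Andr\'e, Chudnovsky and Katz.

\begin{thmx}\label{thm: Andre}
Let $f$ be an $E$-function.
\begin{enumerate}
\item[(i)] It is annihilated by a non-zero operator in $\Qbar[z,d/dz]$ which has no singularity in $\C^*$, is regular singular at $0$, and has all its determining factors at infinity of the form $\omega z$ with $\omega\in\C$.
\item[(ii)] The minimal differential operator of $\psi(f)$, hence that of $f^+$, is Fuchsian.
\end{enumerate}
\end{thmx}

We also use two standard facts of differential Galois theory. First, the monodromy group of a Fuchsian equation is Zariski dense in its Galois group (Schlesinger, see \cite[Theorem 5.8]{PS}). Second, a finite-dimensional $\C$-subspace of a Picard--Vessiot extension of $\C(z)$ which is stable under the Galois group is the full solution space of an operator over $\C(z)$, namely the monic operator given by the usual quotient of Wronskians.

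\begin{lem}\label{lem: wronskian}
Let $W$ be the full solution space of a non-zero operator over $\C(z)$, and assume that its elements are holomorphic at $a\in\C$. Let $k_1<\dots<k_r$ be the orders at $a$ of its non-zero elements. For every $k\geq0$, there exist $b_1,\dots,b_r\in\C(z)$, with no pole at $a$, such that
$$
y^{(k)}=b_1y^{(k_1)}+\dots+b_ry^{(k_r)}\quad\text{for all }y\in W.
$$
If $k=0$ and all elements of $W$ vanish at $a$, then all the $b_j$'s vanish at $a$.
\end{lem}

\begin{proof}
Choose a basis $y_1,\dots,y_r$ of $W$ such that $y_l$ has order $k_l$ at $a$. The matrix $(y_l^{(k_j)}(a))_{l,j}$ is triangular and invertible. So the linear system $y_l^{(k)}=\sum_jb_jy_l^{(k_j)}$, $1\leq l\leq r$, has a unique solution, which is holomorphic at $a$. This solution vanishes at $a$ if the left-hand sides do. By the differential equation, every determinant $\det(y_l^{(m_j)})_{l,j}$ is the Wronskian of $y_1,\dots,y_r$ multiplied by a rational function. Cramer's rule then shows that $b_j\in\C(z)$.
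\end{proof}

\begin{lem}\label{lem: factors}
Let $f$ be an $E$-function and let $L$ be its minimal operator over $\C(z)$. Every determining factor of $L$ at infinity has the form $\omega z$ with $\omega\in\Omega(f)$.
\end{lem}

\begin{proof}
The operator $L$ is a right factor of the operator in Theorem \ref{thm: Andre}(i), so its determining factors have the form $\omega z$. For each of them, $L$ has a formal solution
$$
y=e^{\omega z}z^a\big(1+c_1z^{-1}+c_2z^{-2}+\cdots\big).
$$
Assume that $\omega\notin\Omega(f)$. The space spanned by the branches of $f^+$ is stable under monodromy. By Theorem \ref{thm: Andre}(ii) and the two facts above, it is the full solution space of an operator over $\C(s)$. Its elements are holomorphic at $\omega$. We apply Lemma \ref{lem: wronskian} with $k>k_r$ and clear denominators. This gives polynomials $q_0,\dots,q_k$ such that
$$
\sum_{j=0}^kq_j(s)\Big(\frac{d}{ds}\Big)^jf^+=0\quad\text{and}\quad q_k(\omega)\neq0.
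$$
Put $\cL=\sum_jq_j(d/dz)\circ(-z)^j$. The formulas $(zh)^+=-(h^+)'$ and $(h')^+=sh^+-h(0)$ show that $(\cL f)^+$ is a polynomial. As it vanishes at infinity, it is zero, and so $\cL f=0$. Hence $\cL$ is a left multiple of $L$, and $\cL y=0$. But the leading term of $\cL y$ is $(-1)^kq_k(\omega)e^{\omega z}z^{a+k}$, which is not zero. This contradiction proves that $\omega\in\Omega(f)$.
\end{proof}

\subsection{The Galois group}\label{sec: group}

Fix $E$-functions $f_1,\dots,f_n$ and $\alpha\in\Qbar^*$. Let $L_i$ be the minimal operator of $f_i$ over $\C(z)$. By Theorem \ref{thm: Andre}(i), it has a full space $V_i$ of solutions holomorphic at $\alpha$, and these extend to the universal cover of $\C^*$. Let $K$ be the differential field of germs at $\alpha$ generated over $\C(z)$ by $V_1,\dots,V_n$. It is a Picard--Vessiot extension of $\C(z)$. Its Galois group $G$ is an algebraic subgroup of $\prod_i\mathrm{GL}(V_i)$, with identity component $G^0$. Analytic continuation around $0$ defines an element $\mu\in G$, and $\mu f_i=f_i$ because $f_i$ is entire.

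Embed $K$ in the universal field of formal solutions at infinity \cite[\S3.2]{PS}. By Lemma \ref{lem: factors},
$$
V_i=\bigoplus_{\omega\in\Omega(f_i)}V_{i,\omega},
$$
where $V_{i,\omega}$ is the space, possibly zero, of solutions with determining factor $\omega z$. For $t\in\C$, the exponential torus contains an automorphism which multiplies each $e^{\omega z}$ by $e^{\omega t}$ and fixes formal series, powers of $z$ and $\log z$. We denote its restriction to $K$ by $\tau(t)\in G$. Thus $\tau$ is a one-parameter subgroup, and $\tau(t)$ acts on $V_{i,\omega}$ as the scalar $e^{\omega t}$. The formal monodromy $\gamma\in G$ preserves each $V_{i,\omega}$, because the factors $\omega z$ are unramified. So $\gamma$ commutes with $\tau$.

Let $T$ be the Zariski closure of $\tau(\C)$, which is connected, and let $N$ be the subgroup generated by the conjugates of $T$ in $G$. A subgroup generated by closed connected subgroups is closed and connected, and it is a product of finitely many of them \cite[Proposition 2.2]{Borel}. Hence $N$ is a closed normal subgroup of $G$ contained in $G^0$, and there are conjugates $\tau_1,\dots,\tau_p$ of $\tau$ such that the products
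\begin{equation}\label{eq: products}
\tau_1(t_1)\cdots\tau_p(t_p),\qquad (t_1,\dots,t_p)\in\C^p,
\end{equation}
are Zariski dense in $N$.

\begin{lem}\label{lem: group}
\begin{enumerate}
\item[(i)] Every conjugate of $\tau$ under $G$ is a conjugate of $\tau$ under $G^0$.
\item[(ii)] The union of the cosets $N\mu^k$, $k\in\Z$, is Zariski dense in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed field of $G^0$ is a finite Galois extension of $\C(z)$. Like all elements of $K$, its elements are meromorphic on the universal cover of $\C^*$. So this extension is unramified outside $0$ and $\infty$, and it equals $\C(z^{1/e})$ for some $e\geq1$. The formal monodromy multiplies $z^{1/e}$ by a primitive $e$-th root of unity, so it generates $G/G^0$. Since it commutes with $\tau$, we obtain (i).

The fixed field of $N$ is a Picard--Vessiot extension with group $G/N$. It is generated by the solution space $W$ of some operator $L$. By Tannakian duality \cite[Theorem 2.33]{PS}, the differential module of $L$ is obtained from those of the $L_i$'s by direct sums, tensor products, duals and subquotients. These operations preserve the following three properties: there is a basis of meromorphic solutions at each point of $\C^*$; the point $0$ is regular singular; the determining factors at infinity have the form $\omega z$.

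If $\omega z$ is a determining factor of $L$, then $e^{\omega t}$ is an eigenvalue of $\tau(t)$ on $W$ for all $t$. As $\tau(t)\in N$ acts trivially on $W$, we get $\omega=0$. Therefore $L$ is Fuchsian. Its monodromy group is generated by $\mu$, so Schlesinger's theorem shows that the powers of $\mu$ are Zariski dense in $G/N$. This proves (ii).
\end{proof}

\subsection{From numbers to functions on the group}

Evaluation at $\alpha$ is a linear form on $V_i$, so
$$
\varphi_i(g)=(gf_i)(\alpha)
$$
defines a regular function on $G$, with $\varphi_i(1)=f_i(\alpha)$. Let $I\subset\Qbar[X_1,\dots,X_n]$ be the ideal of polynomials vanishing at $(f_1(\alpha),\dots,f_n(\alpha))$, and let $I_\C$ be its $\C$-linear span in $\C[X_1,\dots,X_n]$.

Given a $\Qbar$-linear map $\ell:\C\to\Qbar$, we write $P^\ell$ for the result of applying $\ell$ to the coefficients of a polynomial or power series $P$. Any complex polynomial can be written as $\sum_jc_jP_j$, where the $c_j$'s are linearly independent over $\Qbar$ and the $P_j$'s have algebraic coefficients. It follows that
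\begin{equation}\label{eq: descent}
P\in I_\C\iff P^\ell\in I\text{ for every }\ell.
\end{equation}

\begin{prop}\label{prop: key}
For $P\in\C[X_1,\dots,X_n]$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P\in I_\C$;
\item[(b)] $P(\varphi_1,\dots,\varphi_n)$ vanishes on $G$;
\item[(c)] $P(\varphi_1,\dots,\varphi_n)$ vanishes on $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h=P(f_1,\dots,f_n)\in K$. For $g\in G$, the germ $gh=P(gf_1,\dots,gf_n)$ is holomorphic at $\alpha$, and its value there is $P(\varphi_1(g),\dots,\varphi_n(g))$.

To show that (a) implies (b), we may assume that $P\in I$. Then $h$ is an $E$-function vanishing at $\alpha$. By Theorem \ref{thm: Beukers}(i), $h=(z-\alpha)h_1$ for an $E$-function $h_1$, which lies in $K$. The germ $gh_1$ satisfies every linear differential equation over $\C(z)$ satisfied by $h_1$. By Theorem \ref{thm: Andre}(i), it is therefore holomorphic at $\alpha$. So $gh=(z-\alpha)gh_1$ vanishes at $\alpha$.

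Now assume (b). The space $W$ spanned by the $gh$, $g\in G$, is finite-dimensional and stable under $G$, and all its elements vanish at $\alpha$. Lemma \ref{lem: wronskian} gives $h=\sum_jb_jh^{(k_j)}$, with $b_j\in\C(z)$ and $b_j(\alpha)=0$. Let $q\in\C[z]$ be a common denominator of the $b_j$'s with $q(\alpha)=1$. The polynomials $1-q$ and $qb_j$ vanish at $\alpha$, so
$$
h=(1-q)h+\sum_jqb_jh^{(k_j)}=(z-\alpha)\sum_kc_kh_k
$$
for finitely many complex numbers $c_k$ and $E$-functions $h_k$. Apply a $\Qbar$-linear map $\ell:\C\to\Qbar$ to the Taylor coefficients at $0$ of both sides. Since $\alpha$ and the coefficients of the $f_i$'s and $h_k$'s are algebraic, we get
$$
P^\ell(f_1,\dots,f_n)=(z-\alpha)\sum_k\ell(c_k)h_k.
$$
This is an identity between entire functions. Evaluating it at $\alpha$ gives $P^\ell\in I$, and (a) follows from \eqref{eq: descent}.

Finally, $\varphi_i(g\mu^k)=\varphi_i(g)$ because $\mu$ fixes $f_i$. So (b) and (c) are equivalent by Lemma \ref{lem: group}(ii).
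\end{proof}

For $t=(t_1,\dots,t_p)\in\C^p$, put $\Phi_i(t)=\varphi_i(\tau_1(t_1)\cdots\tau_p(t_p))$. On $V_i$, each $\tau_j(t_j)$ is a linear combination of fixed projectors with coefficients $e^{\omega t_j}$, $\omega\in\Omega(f_i)$. Hence
\begin{equation}\label{eq: Phi}
\Phi_i(t)=\sum_{w\in\Omega(f_i)^p}c_{i,w}\,e^{w_1t_1+\dots+w_pt_p},\qquad c_{i,w}\in\C.
\end{equation}
Since the products \eqref{eq: products} are dense in $N$, Proposition \ref{prop: key} shows that, for $P\in\C[X_1,\dots,X_n]$,
\begin{equation}\label{eq: relations}
P(\Phi_1,\dots,\Phi_n)=0\iff P\in I_\C.
\end{equation}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The point $\alpha$ is non-zero because the $f_i(\alpha)$ are transcendental, so the above notation applies. For $(g,h)\in G^0\times G^0$, we have
$$
\varphi_i(g\tau(t)h)=\sum_{\omega\in\Omega(f_i)}a_{i,\omega}(g,h)\,e^{\omega t},
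$$
where the $a_{i,\omega}$ are regular functions. Let $U_i$ be the Zariski open set on which some $a_{i,\omega}$ with $\omega\neq0$ does not vanish.

Assume that $U_i$ is empty. Then $\varphi_i(g\tau(t)h)=\varphi_i(gh)$ identically, that is,
$$
\varphi_i\big(x\,h^{-1}\tau(t)h\big)=\varphi_i(x)\quad\text{for all }x,h\in G^0\text{ and }t\in\C.
$$
By Lemma \ref{lem: group}(i), we can remove the factors of \eqref{eq: products} one at a time from the right, so $\Phi_i$ is the constant $f_i(\alpha)$. By \eqref{eq: relations}, $X_i-f_i(\alpha)$ belongs to $I_\C$. Taking $\ell$ with $\ell(1)=1$ in \eqref{eq: descent}, we find that $f_i(\alpha)=\ell(f_i(\alpha))$ is algebraic, contrary to the hypothesis.

So every $U_i$ is non-empty. Since $G^0\times G^0$ is irreducible, we can fix $(g,h)\in U_1\cap\dots\cap U_n$. Put $u_i(t)=\varphi_i(g\tau(t)h)$, and let $v_i$ be obtained from $u_i$ by deleting the term with $\omega=0$, if there is one. Then $v_i$ is a non-zero linear combination of the functions $e^{t/\rho}$, $\rho\in\kS(f_i)$. Order the additive group $\C$ lexicographically by real and imaginary parts, and let $1/\rho_i$ be the largest exponent that occurs in $v_i$. This defines $\rho_i\in\kS(f_i)$.

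Let $\cM$ be a staircase. We use multi-index notation for monomials. By Proposition \ref{prop: key}, every $\Qbar$-linear relation between the numbers $f(\alpha)^m$ also holds between the functions $u^m$. As $u_i-v_i$ is constant and $\cM$ is a staircase, the $u^m$ and the $v^m$, for $m\in\cM$, span the same space over $\C$. Thus
$$
\dim\Span_{\Qbar}\{f(\alpha)^m:m\in\cM\}\geq\dim\Span_\C\{v^m:m\in\cM\}.
$$
The largest exponent occurring in $v^m$ is $m_1/\rho_1+\dots+m_n/\rho_n$, and functions with distinct largest exponents are linearly independent. This proves \eqref{eq: main}.

Finally, let $J\subset\{1,\dots,n\}$ be such that the $1/\rho_i$, $i\in J$, are linearly independent over $\Q$. Applying \eqref{eq: main} to the staircases contained in $\N^J$, we see that the monomials in the $f_i(\alpha)$, $i\in J$, are linearly independent over $\Qbar$. This gives \eqref{eq: trdeg}.
\end{proof}

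\begin{proof}[Proof of Theorem \ref{thm: relative}]
Let $r$ be the transcendence degree in the statement. Choose algebraic numbers $\beta_{n+1},\dots,\beta_{n'}$, including all elements of $\Omega(f_1),\dots,\Omega(f_n)$, such that $f_1(\alpha),\dots,f_n(\alpha)$ already generate an extension of transcendence degree $r$ of $\Qbar(e^{\beta_{n+1}\alpha},\dots,e^{\beta_{n'}\alpha})$. Put $f_j(z)=e^{\beta_jz}$ for $n<j\leq n'$. We apply the preceding constructions to $f_1,\dots,f_{n'}$. For $j>n$, the space $V_j$ is a line and $\Omega(f_j)=\{\beta_j\}$, so $D(f_j)$ is empty and
\begin{equation}\label{eq: Phij}
\Phi_j(t)=e^{\beta_j\alpha}\,e^{\beta_j(t_1+\dots+t_p)}.
\end{equation}

The Lie algebra of $G$ decomposes as $\kg=\bigoplus_d\kg_d$, where conjugation by $\tau(t)$ acts on $\kg_d$ as the scalar $e^{dt}$. For $d\neq0$, call $Z\in\kg$ a \emph{root vector of weight $d$} if it is conjugate under $G$ to an element of $\kg_d$. An element of $\kg_d$ maps $V_{i,\omega}$ into $V_{i,\omega+d}$. Therefore a root vector of weight $d$ is nilpotent, and it vanishes on $V_i$ unless $d\in D(f_i)$.

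Let $H$ be the subgroup generated by the unipotent groups $\exp(\C Z)$, where $Z$ runs through the root vectors. It is a closed connected normal subgroup of $G$, and its Lie algebra contains $\kg_d$ for all $d\neq0$. So $\tau(t)$ acts trivially on the Lie algebra of $G^0/H$, and its image in $G^0/H$ is central. By Lemma \ref{lem: group}(i), every $\tau_j(t)$ has the same image as $\tau(t)$. Hence
\begin{equation}\label{eq: modH}
\tau_1(t_1)\cdots\tau_p(t_p)\in\tau(t_1+\dots+t_p)H.
\end{equation}

Each $Z\in\kg$ defines a left-invariant derivation $\partial_Z$ of the function field $\C(G^0)$, and
$$
(\partial_Z\varphi_i)(g)=\frac{d}{dt}\Big|_{t=0}\varphi_i(g\exp(tZ))=(gZf_i)(\alpha).
$$
If $Z$ is a root vector of weight $d$, then $\partial_Z\varphi_i=0$ unless $d\in D(f_i)$. In particular, $\partial_Z$ vanishes on the subfield $k=\C(\varphi_{n+1},\dots,\varphi_{n'})$ of $\C(G^0)$.

By Proposition \ref{prop: key}, the restrictions of the $\varphi_i$'s to $G^0$ satisfy the same relations over $\Qbar$ as the numbers $f_i(\alpha)$. So $k'=k(\varphi_1,\dots,\varphi_n)$ has transcendence degree at most $r$ over $k$. The $k$-derivations from $k'$ to $\C(G^0)$ thus form a $\C(G^0)$-vector space of dimension at most $r$. It follows that there are root vectors $Z_1,\dots,Z_s$, with $s\leq r$, such that for every root vector $Z$ the restriction of $\partial_Z$ to $k'$ is a $\C(G^0)$-linear combination of those of $\partial_{Z_1},\dots,\partial_{Z_s}$. Let $\delta_1,\dots,\delta_s$ be weights of $Z_1,\dots,Z_s$.

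It remains to show that $\{\delta_1,\dots,\delta_s\}$ meets $D(f_i)$ for each $i\leq n$, since we can then choose $d_i$ in the intersection. Assume that it misses $D(f_i)$. Then $\partial_{Z_l}\varphi_i=0$ for all $l$, and so $\partial_Z\varphi_i=0$ for every root vector $Z$. Hence $\varphi_i(gh)=\varphi_i(g)$ for all $g\in G^0$ and $h\in H$. By \eqref{eq: modH},
$$
\Phi_i(t)=\varphi_i\big(\tau(t_1+\dots+t_p)\big)=\sum_{\omega\in\Omega(f_i)}c_\omega\,e^{\omega(t_1+\dots+t_p)}
$$
with $c_\omega\in\C$. For $\omega\in\Omega(f_i)$, choose $j(\omega)>n$ such that $\beta_{j(\omega)}=\omega$. By \eqref{eq: Phij} and \eqref{eq: relations},
$$
X_i-\sum_{\omega\in\Omega(f_i)}c_\omega e^{-\omega\alpha}X_{j(\omega)}\in I_\C.
$$
Taking $\ell$ with $\ell(1)=1$ in \eqref{eq: descent}, we obtain $f_i(\alpha)=\sum_\omega\ell(c_\omega e^{-\omega\alpha})\,e^{\omega\alpha}$. This contradicts the hypothesis.
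\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: transfer}]
Number the functions so that $f_1(\alpha),\dots,f_r(\alpha)$ form a transcendence basis of the field generated by the values. By \eqref{eq: relations} and \eqref{eq: descent}, the functions $\Phi_1,\dots,\Phi_r$ are algebraically independent over $\C$.

Let $\Gamma\subset\Qbar^p$ be the group generated by the sets $\Omega(f_i)^p$. It is free of finite rank. The functions $e^{w_1t_1+\dots+w_pt_p}$, $w\in\Gamma$, are linearly independent, so we may regard the $\Phi_i$'s as elements of the ring of Laurent polynomials $\C[\Gamma]$. By the Jacobian criterion, some $r\times r$ minor of the Jacobian matrix of the Laurent polynomials $\Phi_1,\dots,\Phi_r$ has a non-zero coefficient.

Now treat the numbers $c_{i,w}$ in \eqref{eq: Phi} as unknowns. The conditions that $P(\Phi_1,\dots,\Phi_n)=0$ for all $P\in I$, and that this coefficient is non-zero, form a system of polynomial equations and one inequation over $\Qbar$. This system has a complex solution, hence an algebraic one by the Nullstellensatz. Let $\widetilde\Phi_1,\dots,\widetilde\Phi_n\in\Qbar[\Gamma]$ be the corresponding Laurent polynomials. Their ideal of relations is prime, contains $I$, and has dimension at least $r$. As $I$ is prime of dimension $r$, the two ideals are equal.

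Choose $\theta_1,\dots,\theta_p\in\Qbar$ linearly independent over the number field generated by the sets $\Omega(f_i)$. Then $w\mapsto w_1\theta_1+\dots+w_p\theta_p$ is injective on $\Gamma$. By Theorem \ref{thm: LWlin}, evaluation at $t=(\theta_1,\dots,\theta_p)$ is injective on $\Qbar[\Gamma]$. The numbers $\xi_i=\widetilde\Phi_i(\theta_1,\dots,\theta_p)$ have the required properties.
\end{proof}

\section{Applications of Theorems \ref{thm: main} and \ref{thm: relative}}\label{sec: applications}

\subsection{Hypergeometric $E$-functions}

Let $F$ be a function of the form \eqref{eq: Hyp}, of index $k$, and let $\alpha\in\Qbar^*$. Then $f(z)=F(\alpha z^k)$ is an $E$-function. As observed in \cite{Delaygue}, the identity $(kl)!=k^{kl}(1/k)_l\cdots(k/k)_l$ gives $\psi(f)(z)=g(\alpha k^kz^k)$, where $g$ is a hypergeometric series whose differential equation is singular only at $0$, $1$ and $\infty$. Therefore
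\begin{equation}\label{eq: OmegaHyp}
\Omega(f)\subset\{0\}\cup\{k\beta:\beta^k=\alpha\}.
\end{equation}

\begin{thm}
Let $F_1,\dots,F_n$ be functions of the form \eqref{eq: Hyp}, of indices $k_1,\dots,k_n$. Let $\alpha_1,\dots,\alpha_n$ be algebraic numbers such that every $F_i(\alpha_i)$ is transcendental. Assume that $\beta_1,\dots,\beta_n$ are linearly independent over $\Q$ whenever $\beta_i^{k_i}=\alpha_i$ for all $i$. Then $F_1(\alpha_1),\dots,F_n(\alpha_n)$ are algebraically independent.
\end{thm}

\begin{proof}
By \eqref{eq: OmegaHyp}, Corollary \ref{cor: indep} applies to the functions $F_i(\alpha_iz^{k_i})$ at the point $1$.
\end{proof}

Away from exponential sums, it is enough to exclude finitely many ratios $\alpha_i/\alpha_j$. Let $R_k$ be the set of the numbers $(\zeta-\zeta')^k$, where $\zeta$ and $\zeta'$ are distinct roots of $X^{k+1}-X$. For instance, $R_1=\{1,-1\}$ and $R_2=\{1,4\}$.

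\begin{thm}\label{thm: Hyp}
Let $F_1,\dots,F_n$ be functions of the form \eqref{eq: Hyp}, all of index $k$. Let $\alpha_1,\dots,\alpha_n$ be algebraic numbers such that the sets $\alpha_iR_k$ are pairwise disjoint and no $F_i(\alpha_i)$ is an exponential sum. Then $F_1(\alpha_1),\dots,F_n(\alpha_n)$ are algebraically independent over $\LL$.
\end{thm}

\begin{proof}
The $\alpha_i$'s are non-zero because $F_i(0)=1$. Put $f_i(z)=F_i(\alpha_iz^k)$. By \eqref{eq: OmegaHyp}, every $d\in D(f_i)$ satisfies $d^k\in k^k\alpha_iR_k$. So the sets $D(f_i)$ are pairwise disjoint, and Theorem \ref{thm: relative} applies at the point $1$.
\end{proof}

Theorem \ref{thm: HypIntro} is the case $k=1$. For $k=1$ and $k=2$, none of the excluded ratios can be allowed. This follows from Proposition \ref{prop: finite} and the classical identities
\begin{gather*}
F_{(1/2),(1,1)}(x)=e^xF_{(1/2),(1,1)}(-x)=e^{x/2}J_0(\ii x/2),\\
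F_{\emptyset,(1,1)}(x)^2=F_{(1/2),(1,1,1)}(4x)=J_0\big(2\sqrt{-x}\big)^2.
\end{gather*}

\subsection{Algebraic pullbacks of $E$-functions}

Delaygue deduced from Theorem \ref{thm: Delaygue} a result of linear independence for pullbacks of $E$-functions by algebraic functions. His specialization argument now yields algebraic independence.

\begin{prop}
Let $f_1,\dots,f_n$ be $E$-functions satisfying the hypothesis of Proposition \ref{prop: finite}. Let $\eta_1,\dots,\eta_n$ be non-constant functions, holomorphic on a disc and algebraic over $\Qbar(z)$, no two of which have a constant ratio. Then $f_1\circ\eta_1,\dots,f_n\circ\eta_n$ are algebraically independent over $\Qbar(z)$.
\end{prop}

\begin{proof}
Let $P\in\Qbar[z,X_1,\dots,X_n]$ be non-zero. A non-constant algebraic function takes each value finitely many times. Together with Proposition \ref{prop: finite}, this shows that all but finitely many algebraic points $\alpha$ of the disc have the following properties: the polynomial $P(\alpha,X_1,\dots,X_n)$ is non-zero; the algebraic numbers $\eta_i(\alpha)$ are non-zero; no $f_i(\eta_i(\alpha))$ is an exponential sum; the sets $\eta_i(\alpha)D(f_i)$ are pairwise disjoint. By Corollary \ref{cor: points}(ii), the function $P(z,f_1\circ\eta_1,\dots,f_n\circ\eta_n)$ does not vanish at such a point.
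\end{proof}

\subsection{An example with Ap\'ery's numbers}

We end with the $E$-functions
$$
A_{a,b}(z)=\sum_{l\geq0}\b(\sum_{k=0}^l\binom{l}{k}^a\binom{l+k}{k}^b\bigg)\frac{z^l}{l!}.
$$

\begin{prop}
For every non-zero algebraic number $\alpha$, the four numbers $A_{1,1}(\alpha)$, $A_{2,2}(\alpha)$, $A_{2,1}(\alpha)$ and $J_0(\alpha)$ are algebraically independent.
\end{prop}

\begin{proof}
They are transcendental by \cite[\S4.6]{BRS} and Theorem \ref{thm: Siegel}. The recurrences of Legendre and Ap\'ery show that the non-zero singularities of the first three $G$-series are roots of $1-6z+z^2$, $1-34z+z^2$ and $1-11z-z^2$ respectively. So the inverses of the singularities of the four series are among
$$
3\pm2\sqrt2,\qquad17\pm12\sqrt2,\qquad\frac{11\pm5\sqrt5}{2},\qquad\pm\ii.
$$
For every choice of signs, these four numbers are linearly independent over $\Q$. Corollary \ref{cor: indep} gives the result.
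\end{proof}

In this example the first two pairs span the same $\Q$-vector space, namely $\Q(\sqrt2)$. The condition of Corollary \ref{cor: indep} is thus strictly weaker than asking that the spaces spanned by the sets $\Omega(f_i)$ be in direct sum.

\end{document}
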